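\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title{\normalsize{\bf FINITELY BASED VARIETIES OF GROUPS\\ WITH ENGEL WORD-VALUES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be a multilinear commutator word and $w=v^m$. Shumyatsky, Tortora and Tota proved that the groups $G$ with $n$-Engel $w$-values and locally nilpotent $w(G)$ form a variety. We show that this variety is finitely based (Theorem A). For $m$ a prime-power they obtained a second variety by requiring instead that $v(G)$ have an ascending normal series with locally soluble or locally finite factors, and they conjectured that the restriction on $m$ is unnecessary. We prove that this class is a finitely based variety for every $m$ (Theorem B). Consequently, membership in either class can be tested on subgroups generated by boundedly many word-values (Theorem C).
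\end{abstract}

\section{Introduction}

A variety of groups is finitely based if finitely many laws define it. By Zelmanov's solution of the Restricted Burnside Problem \cite{ze1,ze2}, the locally finite groups of exponent dividing $m$ form a variety. The solution supplies a new law for each number of generators, and it is a separate question whether finitely many of these laws suffice. Zelmanov \cite{ze3} showed that they do if $m$ is a prime, and Ren and Yue \cite{RY} recently showed this for every $m$. We consider the same question for groups with Engel word-values, which need not be periodic or locally nilpotent.

Put $[y,_0x]=y$ and $[y,_{i+1}x]=[[y,_ix],x]$. An element $x\in G$ is {\em $n$-Engel} if $[y,_nx]=1$ for all $y\in G$, and {\em Engel} if this holds with $n$ depending on $y$. We write $w(G)$ for the subgroup generated by the values of a word $w$. {\em Multilinear commutator words} are obtained by nesting commutators without repeating a variable. Among them are the derived words, given by $\delta_0=x$ and $\delta_{k+1}=[\delta_k,\delta_k']$, where $\delta_k'$ is a copy of $\delta_k$ in new variables. Let $\mathfrak X$ be the class of groups having an ascending normal series in which every factor is locally soluble or locally finite.

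Let $v$ be a multilinear commutator word. Shumyatsky, Tortora and Tota \cite{STT} proved that, among the groups $G$ whose $w$-values are $n$-Engel, each of the following conditions defines a variety.
\begin{itemize}
\item[$(i)$] $w(G)$ is locally nilpotent, where $w=v^m$.
\item[$(ii)$] $v(G)\in\mathfrak X$, where $w=v^m$ and $m$ is a prime-power.
\item[$(iii)$] $v(G)\in\mathfrak X$, where $w$ is the $m$-th power of a product of $896$ copies of $v$ in disjoint variables.
\end{itemize}
They conjectured that $m$ can be arbitrary in $(ii)$. An analogue of $(i)$ for right Engel values was obtained in \cite{STT2}. All these proofs produce infinite systems of laws.

Call a word $w$ {\em admissible} if $\delta_k^m$ is a $w$-value in a free group for some $k,m\geq1$. Since $\delta_k$ is a $v$-value for all large $k$ \cite[Lemma 3.8]{STT}, the words $v^m$ are admissible. So are the words in $(iii)$, with any number of copies, and all words outside the commutator subgroup of the free group. Our results are as follows.

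\begin{thmA}
For every admissible word $w$ and every $n\geq1$, the groups $G$ with $n$-Engel $w$-values and locally nilpotent $w(G)$ form a finitely based variety.
\end{thmA}

\begin{thmB}
For every admissible word $w$, every multilinear commutator word $v$ and every $n\geq1$, the groups $G$ with $n$-Engel $w$-values and $v(G)\in\mathfrak X$ form a finitely based variety.
\end{thmB}

Thus the conjecture holds, and all three varieties of \cite{STT} are finitely based. The finite bases have the following group-theoretic meaning.

\begin{thmC}
Given $m,n\geq1$ and a multilinear commutator word $v$, put $w=v^m$. There is $r=r(m,n,v)$ such that the following holds for every group $G$ with $n$-Engel $w$-values.
\begin{itemize}
\item[$(i)$] If any $r$ $w$-values generate a residually finite subgroup, then $w(G)$ is locally nilpotent.
\item[$(ii)$] If any $r$ $v$-values generate a residually finite subgroup, then $w(G)$ is locally nilpotent and $v(G)/w(G)$ is locally finite.
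\end{itemize}
\end{thmC}

We follow the strategy of Ren and Yue, who detect locally nilpotent normal subgroups by the strong left $3$-Engel elements of Hadjievangelou and Traustason \cite{HT}. Lemma \ref{products} and the calculations after it are adapted from \cite{RY}. The construction in \cite{RY} starts from a nontrivial word commuting with all its variables, which exists because the exponent is finite. That argument is not available here, and the main new step is its replacement in Lemmas \ref{nil}--\ref{abelian}.

Theorem B also requires a bound for the Fitting height of finite soluble groups satisfying $\delta_k^m\equiv1$. A bound for arbitrary laws is stated in the preprint \cite{FH}. We do not rely on it, and deduce the case we need from Proposition \ref{strong}. The solution of the Restricted Burnside Problem and the classification of finite simple groups enter through the results we quote.

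A quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound depending on these parameters alone.

\section{Proof of Theorem A}

We need four facts from \cite{STT}, namely Lemmas 2.2, 3.1, 3.2 and Proposition 3.5 of that paper. A subset $X$ of a group is commutator-closed if $[x,y]\in X$ for all $x,y\in X$. The set of $\delta_k$-values is an example.

\begin{lem}\label{known}
\begin{itemize}
\item[$(a)$] A nilpotent group with $n$-Engel $\delta_k^m$-values that is generated by $d$ $n$-Engel elements has $\{d,k,m,n\}$-bounded class.
\item[$(b)$] A $d$-generator finite $p$-group that satisfies a nontrivial law $f\equiv1$ and is generated by a normal commutator-closed set of elements of order dividing $m$ has $\{d,m,f\}$-bounded order.
\item[$(c)$] Let $G$ be generated by $d$ members of a normal commutator-closed set $X$ of elements of order dividing $m$. If some subgroup of finite index $e$ contains no nontrivial member of $X$, then $|G|$ is $\{d,m,e\}$-bounded.
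\item[$(d)$] The Engel elements of a group in $\mathfrak X$ form a locally nilpotent subgroup.
\end{itemize}
\end{lem}

An element $z\in G$ is a strong left $3$-Engel element, or briefly {\em strong}, if for all $g,h\in G$ the subgroups $\langle z,z^g\rangle$ and $\langle z,z^g,z^h\rangle$ are nilpotent of class at most $2$ and $3$, respectively. This is a first-order property. By \cite[Theorem 1.2]{HT}, {\em the normal closure of a strong element is locally nilpotent}. Most of this section is devoted to the following converse.

\begin{pro}\label{strong}
Let $G$ be a group with $n$-Engel $\delta_k^m$-values. Every nontrivial locally nilpotent normal subgroup $N$ of $G$ contains a nontrivial strong element of $G$.
\end{pro}

Elements of abelian normal subgroups are strong. So we assume that $N$ has no nontrivial abelian characteristic subgroup. In particular, $N$ is not soluble.

\begin{lem}\label{tf}
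Proposition \ref{strong} holds if $N$ is torsion-free.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the rational Lie algebra of the Mal'cev completion of $N$. It is locally nilpotent, and each of its elements has a positive integer multiple in $\log N$. Let $x\neq1$ be a $\delta_k^m$-value in $N$. For $y\in N$, the coefficient of $t$ in $\log[y^t,_nx]=0$ shows that $(e^{\ad\log x}-1)^n$ annihilates $\log y$. Hence $(\ad\log x)^n=0$. Similarly, the lowest homogeneous component of the logarithm of the law $[y,_n\delta_k^m]$ is a polynomial identity of $\mathfrak n$.

The argument of \cite[Section 2]{ze4} now gives $c\neq0$ with $(\ad c)^2=0$. We recall its steps, none of which uses finite generation. Kostrikin's lemma gives $s\neq0$ with $(\ad s)^3=0$. If $(\ad s)^2\neq0$, the product $a\circ b=[a,[s,b]]$ makes $\mathfrak n/\ker(\ad s)^2$ a nonzero Jordan PI-algebra, and it is nil because $\mathfrak n$ is locally nilpotent. Such an algebra has a nonzero absolute zero divisor. If $a$ represents it, then $c=[a,s,s]$ is as required.

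We also have $\ad c\,\ad b\,\ad c=0$ for all $b\in\mathfrak n$. Hence two $G$-conjugates of $c$ generate a subalgebra of class at most $2$, and three generate one of class at most $3$. After scaling, $c\in\log N$, and $\exp c$ is strong.
\end{proof}

If $N$ has torsion, we replace it by a Sylow subgroup of its torsion subgroup. Thus, until the proposition is proved, $N$ is a locally finite $p$-group.

Let $F$ be the free group on a countably infinite set of variables, and $\Gamma$ its quotient by the laws of $N$. A homomorphism from $F$ to a finite subgroup $H\leq N$ makes every elementary abelian normal section of $H$ a right $\mathbb F_pF$-module. Let $R$ be the quotient of $\mathbb F_pF$ by the common annihilator of all these modules. There is a natural homomorphism $\Gamma\to R^\times$, and endomorphisms of $\Gamma$ act on $R$.

\begin{lem}\label{faithful}
The map $\Gamma\to R^\times$ is injective, and $L=\Gamma^{(k)}$ is a nontrivial locally finite $p$-group.
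\end{lem}

\begin{proof}
Let $u$ be a word with image $1$ in $R$, and let $H\leq N$ be finite. Let $B$ be generated by the elements of order $p$ in $u(H)'$. Since $u(H)$ centralizes $B/\Phi(B)$ and $\Phi(B)/\Phi(\Phi(B))$, its derived subgroup centralizes $B/\Phi(\Phi(B))$. This group is therefore elementary abelian, and so $\Phi(B)=1$. As $H$ is arbitrary, the elements of order $p$ in $u(N)'$ commute. Our assumption on $N$ gives $u(N)'=1$ and then $u(N)=1$. This proves injectivity.

In $R$ we have $(\delta_k^m-1)^n=0$. If $q\geq n$ is a power of $p$, it follows that $\delta_k^{mq}$ is a law of $N$. By Lemma \ref{known}$(b)$, finitely many $\delta_k$-values in $\Gamma$ generate a subdirect product of finite $p$-groups of bounded order, hence a finite $p$-group. Finally, $L\neq1$ as $N$ is not soluble.
\end{proof}

We regard $\Gamma$ as a subgroup of $R^\times$ and write $D_x=x-1$. For $E\subseteq\Gamma$ put $D_E=\{D_x:x\in E\}$, and let $RD_E$ be the left ideal generated by $D_E$. A {\em derivation} is a map $d:\Gamma\to R$ with $d(xy)=d(x)y+d(y)$.

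For a variable $g$, let $\partial_g$ be the Fox derivative on $F$ obeying this rule, with value $1$ on $g$ and $0$ on the other variables. If the value of $g$ is multiplied on the right by an element $\xi$ of an abelian normal section, the value of a word $u$ is multiplied by $\xi\,\partial_g(u)$. Hence the derivatives of the laws of $N$ vanish in $R$, and $\partial_g$ induces a derivation $\Gamma\to R$. For every derivation $d$ we have
\begin{align}
D_x&=\textstyle\sum_gD_g\,\partial_g(x),\label{fund}\\
d(x)D_b&=d(b)D_x &&\text{if }[x,b]=1,\label{comm}\\
d([x,y])&=d(x)(y-[x,y]) &&\text{if }d(y)=0.\label{der}
\end{align}

Let $J_i$ be the two-sided ideal of $R$ generated by all $\partial_g(x)$ with $x\in\Gamma^{(i)}$. The proof of the next lemma is in the spirit of Ab\'ert's argument \cite{Ab}.

\begin{lem}\label{nil}
If $i\geq1$ and $y\in\Gamma^{(i-1)}$, then $D_y$ is nilpotent modulo $J_i$.
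\end{lem}

\begin{proof}
We work in $R/J_i$, where $\Gamma^{(i)}$ becomes trivial by \eqref{fund}. Put $\tau=D_y$. Its conjugates $\tau^h$ commute pairwise. Let $F_0\leq F$ be generated by two variables not occurring in $y$, and let $g$ be either of them. For $h\in F_0$ we have $\partial_g(y^h)=-\partial_g(h)\tau^h$. Thus \eqref{der}, applied to $[y^h,y]$, gives
\begin{equation}\label{supp}
\partial_g(h)\,\tau^h\tau=0.
\end{equation}

Suppose that $\tau$ is not nilpotent. As $\tau^h=\tau$ for $h\in F_0^{(i)}$, there is a shortest reduced word $h\neq1$ in $F_0$ for which $e=\tau^h\tau$ is not nilpotent. For $0\leq\nu\leq|h|$ write $h=f_\nu s_\nu$, where $f_\nu$ is the prefix of length $\nu$, and put
\[
e_\nu=s_\nu es_\nu^{-1}=\tau^{f_\nu}\tau^{s_\nu^{-1}}.
\]
If $\nu<\mu$, then $e_\nu e_\mu$ has a factor conjugate to $\tau^{f_\nu s_\mu}\tau$. By minimality, $e_\nu e_\mu$ is nilpotent unless $f_\nu s_\mu=1$.

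Write $h=fcf^{-1}$ without cancellation, with $c$ cyclically reduced, and let $g$ occur in $c$. Then $\partial_g(h)=\sum_{\nu\in\Omega}\pm s_\nu$, where $\nu\in\Omega$ if letter $\nu$ of $h$ is $g$ or letter $\nu+1$ is $g^{-1}$. Let $\kappa\in\Omega$ come from a letter of $c$. Suppose that $f_\nu s_\mu=1$ with $\nu<\mu$ and $\kappa\in\{\nu,\mu\}$. Then $\nu=|f|$ and $\mu=|h|-|f|$. Either $\kappa=\nu$ and $c$ begins with $g^{-1}$, or $\kappa=\mu$ and $c$ ends with $g$. In both cases the other index is outside $\Omega$, since $h$ is reduced and $c$ is cyclically reduced.

Hence, for large $t$, we have $e_\kappa^te_\nu^t=0$ for all $\nu\in\Omega\setminus\{\kappa\}$. By \eqref{supp}, $\sum_{\nu\in\Omega}\pm e_\nu^ts_\nu=0$. Multiplying on the left by $e_\kappa^t$ we get $e_\kappa^{2t}=0$, a contradiction.
\end{proof}

Let $S$ be a finite set of variables. Call a subgroup $A\leq\Gamma$ {\em $S$-stable} if it is invariant under all endomorphisms fixing $S$ pointwise. Its image under a permutation $\pi$ of the variables is a {\em copy} of $A$, and is $S^\pi$-stable. Copies are {\em disjoint} if the corresponding sets $S^\pi$ are pairwise disjoint. We call $A$ {\em large} if any finitely many disjoint copies of $A$ have nontrivial intersection. Such an intersection is again stable and large, with respect to the union of the sets $S^\pi$.

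\begin{lem}\label{large}
There are a finite set $S$ of variables, a finite set $E\subseteq\langle S\rangle$ and a large $S$-stable subgroup $K\leq C_L(E)$ such that $D_KD_K\subseteq RD_E$.
\end{lem}

\begin{proof}
Let $i\geq0$ be least such that every finite subset of $\Gamma^{(i)}$ has nontrivial centralizer in $L$. By Lemma \ref{faithful}, $i\leq k$. If $i=0$, take $S=E=\{g\}$ and $K=C_L(g)$. Then $K$ is large, and $D_K\subseteq RD_g$ by \eqref{comm}.

Let $i\geq1$, and put $W=\{y\in\Gamma^{(i-1)}:D_y\in J_i\}$. By Lemma \ref{nil}, $\Gamma^{(i-1)}/W$ is an abelian $p$-group. Choose a finitely generated $H\leq\Gamma^{(i-1)}$ with $C_L(H)=1$. Then $H/(H\cap W)$ is a finite $p$-group, so $H\cap W$ has a finite generating set $Y$. This finite $p$-group acts without nontrivial fixed points on the locally finite $p$-group $C_L(Y)$. Therefore $C_L(Y)=1$.

As a left ideal, $J_i$ is generated by the elements $\partial_g(x)h$ with $x\in\Gamma^{(i)}$ and $h\in\Gamma$. If $b$ commutes with $x^h$, then \eqref{comm} gives $\partial_g(x)hD_b\in RD_{x^h}$. Hence there is a finite set $E\subseteq\Gamma^{(i)}$ such that
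\[
D_yD_b\in RD_E\qquad(y\in Y,\ b\in C_L(E)).
\]
Choose $S$ with $E\cup Y\subseteq\langle S\rangle$, and put
\[
K=\{b\in C_L(E):D_b\in RD_E+RD_Y\}.
\]
This is an $S$-stable subgroup and $D_KD_K\subseteq RD_E$. The identity $D_{[b,y]}=b^{-1}y^{-1}(D_bD_y-D_yD_b)$ shows that
\begin{equation}\label{inK}
[b,y]\in K\quad\text{whenever } y\in Y \text{ and } b,b^y\in C_L(E).
\end{equation}

It remains to prove that $K$ is large. Let $K_1,\dots,K_t$ be disjoint copies, with corresponding sets $E_j$ and $Y_j$. Let $T$ be the finite set of products $y_1\cdots y_t$ with $y_j\in Y_j\cup\{1\}$. The sets $E_j$ and $yE_jy^{-1}$ and the elements $y^hy^{-1}$, for $j\leq t$, $y\in Y_j$ and $h\in T$, together form a finite subset $E^*$ of $\Gamma^{(i)}$. By the choice of $i$, there is $1\neq a\in L$ such that $a^h$ centralizes $E^*$ for every $h\in T$. Since $C_L(Y_j)=1$, we can successively choose $y_j\in Y_j$ so that $u=[a,y_1,\dots,y_t]\neq1$.

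Fix $j$ and put $c=[a,y_1,\dots,y_{j-1}]$. Then $u$ is a product of elements $[c,y_j]^h$ and their inverses, where $h$ runs over the subproducts of $y_{j+1}\cdots y_t$. For such $h$, the element $b=c^h$ lies in $\langle a^{h'}:h'\in T\rangle$ and so centralizes $E^*$. Hence $[c,y_j]^h=[b,y_j^h]=[b,y_j]$, which belongs to $K_j$ by \eqref{inK}. Thus $u\in K_j$ for all $j$.
\end{proof}

\begin{lem}\label{abelian}
The group $\Gamma$ has a large stable abelian subgroup.
\end{lem}

\begin{proof}
Let $Q$ be the intersection of $2^k$ disjoint copies of the subgroup $K$ of Lemma \ref{large}. Call a finite set $E\subseteq C_\Gamma(Q)$ {\em good} if $(D_Q)^s\subseteq RD_E$ for some $s$. We start with $2^k$ good sets in pairwise disjoint variables. If $E$ and $E'$ are good, with exponents $s$ and $s'$, then
\begin{equation}\label{good}
(D_Q)^{s'+s}\subseteq RD_{E'}(D_Q)^s=R(D_Q)^sD_{E'}\subseteq RD_ED_{E'}.
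\end{equation}

Suppose in addition that $E$ and $E'$ involve disjoint variables. Let $d=\sum D_g\partial_g$, summed over the variables of $E$. For $e\in E$, $e'\in E'$ and $x=[e,e']$, formulas \eqref{fund} and \eqref{der} give $d(x)=D_e(D_{e'}-D_x)$. By \eqref{comm}, $D_eD_{e'}D_b\in RD_x$ for every $b\in Q$. So the set of all these commutators $[e,e']$ is good.

After $k$ rounds we reach a good set $E\subseteq L$. It generates a finite $p$-group, so some power of $D_E$ is zero. Repeated use of \eqref{good} shows that some power of $D_Q$ is zero. Hence $Q$ is nilpotent.

We finish with a minimality argument like the one in \cite[Proposition 2.5]{PY}. The intersection of $t$ disjoint copies of $Q$ has derived length independent of $t$ once $t$ is large enough. For such $t$, the last nontrivial term of its derived series is abelian, stable and large.
\end{proof}

\begin{lem}\label{two}
Let $A_1,A_2$ be disjoint copies of a stable subgroup. If $a\in A_1\cap A_2$ and $c\in\Gamma$ centralizes both $A_1$ and $A_2$, then $D_aD_c=0$.
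\end{lem}

\begin{proof}
Let $g$ be a variable, and $g'$ another one not occurring in $a$ or $c$. The substitution $\phi:g\mapsto gg'$ preserves at least one of $A_1,A_2$, so $a^\phi$ commutes with $c$. By \eqref{comm}, $\partial_{g'}(a^\phi)D_c=0$. Setting $g'=1$ we obtain $\partial_g(a)D_c=0$. Now use \eqref{fund}.
\end{proof}

By the last two lemmas there is a large stable subgroup $A$ with $D_AD_A=0$. Take disjoint copies $A_c$ of $A$, stable over sets $S_c$, for $1\leq c\leq9\cdot2^7$. Put $B=\bigcap A_c$ and $S=\bigcup S_c$.

For a map $\sigma:S\to\Gamma$, let $B(\sigma)$ be the union of the images of $B$ under the endomorphisms extending $\sigma$. Define $A_c(\sigma)$ in the same way, using all endomorphisms that agree with $\sigma$ on $S_c$. By renaming the variables outside $S_c$, we can write any two elements of $A_c(\sigma)$ as images of elements of $A_c$ under a single such endomorphism. So $A_c(\sigma)$ is a subgroup in which $D_xD_y=0$ for all $x,y$. Also $A_c(\sigma)^h=A_c(\sigma^h)$, where $\sigma^h$ is $\sigma$ followed by conjugation by $h$. The same statements hold for $B(\sigma)$. Put $M(\sigma)=D_{B(\sigma)}$.

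The next lemma is modelled on \cite[Theorem 5.2]{RY}.

\begin{lem}\label{products}
Let $2\leq l\leq9$. If every term of the list $\sigma_1,\dots,\sigma_l$ occurs in it at least twice, then $M(\sigma_1)\cdots M(\sigma_l)=0$.
\end{lem}

\begin{proof}
Let $x_i=b_i^{\phi_i}$, where $b_i\in B$ and $\phi_i$ extends $\sigma_i$. For each $i$ choose $i'\neq i$ with $\sigma_{i'}=\sigma_i$. To the pairs $(i,J)$, where $J$ is any set of positions strictly between $i$ and $i'$, assign distinct indices $c(i,J)$.

For $\mathbf y=(y_1,\dots,y_l)\in\Gamma^l$ let $y_J$ be the product of the $y_j$, $j\in J$, in increasing order. Modify $\phi_i$ by conjugating, for each $J$, the images of the variables in $S_{c(i,J)}$ by $y_J$ if $i'<i$ and by $y_J^{-1}$ if $i'>i$. Let $Z_i(\mathbf y)$ be the image of $b_i$ under the modified endomorphism. It does not depend on $y_i$, and $Z_i(1,\dots,1)=x_i$. Changing an entry of $\mathbf y$ by an element of $\gamma_e(\Gamma)$ changes $Z_i(\mathbf y)$ by an element of $\gamma_{e+1}(\Gamma)$.

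Let $K_1,\dots,K_l$ be the least subgroups such that $Z_i(\mathbf y)\in K_i$ for all $i$ and all $\mathbf y\in\prod K_j$. Then $K_i$ is generated by these values and contains $x_i$. Since $K_i\leq A_{c(i,\emptyset)}(\sigma_i)$, the group $K_i$ is abelian and
\[
\Pi(\mathbf y)=D_{y_1}\cdots D_{y_l}
\]
is additive in each argument on $\prod K_j$.

Let $\mathbf y\in\prod K_j$ and $c=c(i,J)$. The definition of $Z_{i'}$ does not alter the images of $S_c$, so $y_{i'}\in A_c(\sigma_i)$. If $i'<i$, both $y_{i'}^{y_J}$ and $Z_i(\mathbf y)$ lie in $A_c(\sigma_i^{y_J})$, whence $D_{y_{i'}}y_JD_{Z_i(\mathbf y)}=0$. If $i'>i$, we similarly get $D_{Z_i(\mathbf y)}y_JD_{y_{i'}}=0$. Expanding the factors between positions $i$ and $i'$, we obtain
\begin{equation}\label{vanish}
\Pi(y_1,\dots,y_{i-1},Z_i(\mathbf y),y_{i+1},\dots,y_l)=0.
\end{equation}

Suppose that $\Pi\neq0$ on $\prod K_j$. From now on we view its values as operators on one of the modules defining $R$, chosen so that $\Pi$ remains nonzero. Some term of the lower central series of $\Gamma$ acts trivially on this module. So we can choose integers $e_j\geq1$ and elements $a_j\in K_j\cap\gamma_{e_j}(\Gamma)$ with $\Pi(\mathbf a)\neq0$ and $\sum l^{e_j}$ as large as possible. Let $e_i$ be the least of the $e_j$, and $I$ the set of positions other than $i$.

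Take $\mathbf y\in\prod K_j$. For $T\subseteq I$, form $\mathbf y^T$ by replacing $y_j$ with $y_ja_j$ for $j\in T$. Apply \eqref{vanish} to each $\mathbf y^T$, multiply by $(-1)^{|I\setminus T|}$, add, and expand by additivity. This gives $\sum_{U\subseteq I}\Pi(\mathbf c_U)=0$, where $\mathbf c_U$ has $a_j$ in the positions $j\in U$, has $y_j$ in the positions $j\in I\setminus U$, and in position $i$ has
\[
z_U=\prod_{U\subseteq T\subseteq I}Z_i(\mathbf y^T)^{(-1)^{|I\setminus T|}}.
\]

If $U\neq I$, choose $j\in I\setminus U$ with $e_j$ largest. Pairing the sets $T$ that differ only in $j$ shows that $z_U\in\gamma_{e_j+1}(\Gamma)$. Now $l^{e_j+1}\geq\sum_{\nu\notin U}l^{e_\nu}$, and the entry $y_j$ contributes at least $l$ in addition. By maximality, $\Pi(\mathbf c_U)=0$. Hence also $\Pi(\mathbf c_I)=0$. As $\mathbf y$ varies, the elements $z_I=Z_i(\mathbf y^I)$ generate $K_i$. Therefore $\Pi(\mathbf a)=0$, a contradiction.
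\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{strong}]
The following calculations are based on \cite[Sections 3 and 6]{RY}. Let $\mathcal M$ be the additive span of all $M(\sigma)$. It is invariant under the endomorphisms of $\Gamma$. We first show that
\begin{equation}\label{seven}
X_1YX_2\,\mathcal M\,X_3YX_4=0\qquad(X_j\in M(\sigma),\ Y\in M(\sigma')).
\end{equation}
Let $Z=D_s\in M(\sigma'')$. By Lemma \ref{products}, $X_1^sYX_2^sX_3YX_4=0$. Since $s^{\pm1}=1\pm Z$ and $X_2X_3=0$, this reads
\[
X_1(Y+ZY-YZ-ZYZ)X_2ZX_3YX_4=0.
\]
The last three summands vanish by the same lemma, and \eqref{seven} follows.

Next we find $1\neq z\in\Gamma$ with
\begin{equation}\label{sand}
D_z\in\mathcal M,\qquad D_z^2=0,\qquad D_z\mathcal MD_z=0.
\end{equation}
Let $a,a'\in B(\sigma)$ and $b\in B(\sigma')$. Put $X=D_a$, $X'=D_{a'}$, $Y=D_b$ and $X''=(X')^b$. Lemma \ref{products} gives $XX''=-XYX'$ and $X''X=X'YX$. It also shows that left multiplication by $X$ or $X''$ annihilates both of these elements. Hence $u=[a,(a')^b]$ satisfies
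\[
D_u=-(XYX'+X'YX)=X''-(X'')^a.
\]
If some such $u$ is nontrivial, then \eqref{seven} allows us to take $z=u$. Otherwise, let $z\neq1$ lie in two disjoint copies of $B$. Each copy has the form $B(\sigma)$, so $z^b$ centralizes both, for every $\sigma'$ and $b\in B(\sigma')$. By Lemma \ref{two}, $D_zD_{z^b}=0$. This gives $D_zD_bD_z=0$, and again \eqref{sand} holds.

Regard $z$ as a word, and let $1+X$, $1+Y$, $1+Z$ be any of its values in $\Gamma$. If $z'$ is a copy of $z$ in new variables, then $D_zD_{z'}D_z=0$. Applying endomorphisms, we get $X^2=XYX=0$. Replacing $Y$ by $(1-Z)Y(1+Z)$, we also get $XYZX=XZYX$. All products of length three in $X,Y$ vanish, so two values generate a group of class at most $2$.

All products of length five in $X,Y,Z$ vanish as well, since the only case not already covered is of the form $XYZXY=XZYXY=0$. Thus a left-normed commutator of weight four in the three values equals $1$ plus the corresponding Lie commutator. The above relations show that
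\[
[X,Y,Z]=XYZ-YXZ-ZXY+ZYX
\]
commutes with $X$, $Y$ and $Z$. So three values generate a group of class at most $3$.

These class bounds are laws of $\Gamma$, hence of $N$. Since $z\neq1$ in $\Gamma$, it has a nontrivial value in $N$. The $G$-conjugates of this value are again $z$-values in $N$, so it is strong in $G$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Let $\mathcal W$ be the class in question, and let $\delta_k^m$ be a $w$-value. Let $\Lambda_d$ be a finite set of laws stating that any $d$ $w$-values generate a nilpotent subgroup whose class is at most the bound in Lemma \ref{known}$(a)$. Then $\mathcal W$ is defined by $[y,_nw]\equiv1$ and all the $\Lambda_d$. We claim that finitely many $\Lambda_d$ suffice.

Otherwise, for each $r$ there is $G_r\notin\mathcal W$ satisfying the Engel law and $\Lambda_1,\dots,\Lambda_r$. Factor out locally nilpotent normal subgroups of $G_r$, transfinitely, until no nontrivial one remains. By Lemma \ref{known}$(d)$, the image of $w(G_r)$ is nontrivial. So we may assume that $w(G_r)\neq1$ and, by \cite{HT}, that $G_r$ has no nontrivial strong element.

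Let $G$ be a nonprincipal ultraproduct of the $G_r$. By \L o\'s's theorem, $G$ has no nontrivial strong element, $w(G)\neq1$, and $G$ satisfies the Engel law and every $\Lambda_d$. Thus $w(G)$ is locally nilpotent, contrary to Proposition \ref{strong}.
\end{proof}

\section{Proof of Theorem B}

We first apply Proposition \ref{strong} to Sylow subgroups. For a fixed prime $p$ and a finite soluble group $G$, let $R_l(G)$ be the largest normal subgroup of $p$-length at most $l$. We use a theorem of Al-Roqi and Flavell \cite{AF}: {\em if a finite soluble group is generated by the conjugates of an element of order $3$, then four of them generate a subgroup of the same Fitting height}.

\begin{lem}\label{HH}
There is an absolute constant $l_0$ such that, for odd $p$, every strong element $z$ of a Sylow $p$-subgroup $P$ of a finite soluble group $G$ lies in $R_{l_0}(G)$.
\end{lem}

\begin{proof}
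The group $\bar G=G/O_{p',p}(G)$ acts faithfully on the Frattini quotient $V$ of $O_{p',p}(G)/O_{p'}(G)$. Call $a$ quadratic if $V(a-1)^2=0$. We claim that quadratic elements lie in $R_l(G)$ for an absolute constant $l$. For $p\geq5$ their images in $\bar G$ are trivial, by \cite[Theorem B]{HH}.

Let $p=3$. A nontrivial quadratic element of $\bar G$ has order $3$. It suffices to bound the Fitting height of the smallest subnormal subgroup containing it. By \cite{AF}, we need only consider a group $H$ generated by four quadratic elements. The kernel of the action on all composition factors is a $3$-group, so we may assume that $H$ is faithful and irreducible over $\overline{\mathbb F}_3$.

A quadratic element cannot permute three direct summands cyclically. Hence $H$ is primitive, its normal subgroups act homogeneously, and its abelian normal subgroups are scalar. Its Fitting subgroup $Q$ is therefore a $3'$-group of class at most $2$ with scalar centre. Put $A=Q/Z(Q)$, let $a$ be one of the four generators, and let $U$ be an irreducible $Q\langle a\rangle$-submodule. Since $Q$ acts homogeneously and $Q\langle a\rangle/Q$ is cyclic, $Q$ is faithful and irreducible on $U$. So a transversal of $Z(Q)$ in $Q$ is a basis of $\End(U)$, and $a$ permutes the corresponding lines. The Jordan blocks of $a$ have size at most $2$, whence
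\[
\tfrac12|A|\leq\dim C_{\End(U)}(a)\leq\tfrac13\bigl(|A|+2|C_A(a)|\bigr).
\]
Thus $|A:C_A(a)|\leq4$ and $|A:C_A(H)|\leq256$. The kernel of the action of $H$ on $A/C_A(H)$ stabilizes a normal series of $Q$. It is nilpotent, since $C_H(Q)=Z(Q)$ is central. So $|H:Q|\leq256!$, and the claim follows.

Now let $z_1,z_2$ be $P$-conjugates of $z$, and let $x\in P\cap O_{p',p}(G)$. For $j=1,2$, the group $\langle z_1,z_2,z_j^x\rangle$ has class at most $3$ and contains $[x,z_j]$. Hence every product of four factors from $z_1-1$, $z_2-1$ annihilates $V$, and $[z_1,z_2]$ is quadratic. So $\langle z^P\rangle$ is abelian modulo $R_l(G)$. Then $z$ is quadratic on the corresponding module for $G/R_l(G)$, and $z\in R_{2l}(G)$.
\end{proof}

\begin{pro}\label{length}
A finite group satisfying $\delta_k^m\equiv1$ has a normal series of $\{k,m\}$-bounded length in which each factor is nilpotent or a direct product of nonabelian simple groups of $\{k,m\}$-bounded order.
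\end{pro}

\begin{proof}
By \cite{CS}, there is a normal series of bounded length whose factors are soluble or direct products of nonabelian simple groups. By \cite{Jo}, only finitely many nonabelian finite simple groups satisfy a given nontrivial law. So we consider a soluble group $G$. All primes dividing $|G^{(k)}|$ divide $m$, since the factors of the derived series of $G^{(k)}$ are generated by $\delta_k$-values. A common refinement of the upper $p$-series of $G^{(k)}$, for the odd primes $p\mid m$, has factors of prime-power order. It is therefore enough to bound the $p$-length for a fixed odd $p$.

Suppose that, for each $i$, some finite soluble group $G_i$ satisfying the law has $p$-length greater than $i$. Let $P_i$ be a Sylow $p$-subgroup of $G_i$, and let $P$ be the Cartesian product of the $P_i$. Put
\[
O=\bigcup_l\prod_i\bigl(P_i\cap R_l(G_i)\bigr),
\]
a proper normal subgroup of $P$. By Lemma \ref{known}$(b)$, $P^{(k)}$ is a locally finite $p$-group. So some term of the derived series of $P/O$ is nontrivial and locally nilpotent. By Proposition \ref{strong}, there is $z=(z_i)\notin O$ that is strong modulo $O$.

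Let $l_i$ be least such that $z_i$ is strong in $P_i$ modulo $R_{l_i}(G_i)$. If $l_i>0$, choose $g_i,h_i\in P_i$ witnessing failure modulo $R_{l_i-1}(G_i)$; otherwise put $g_i=h_i=1$. The finitely many commutators expressing the class bounds for $z$, $z^{(g_i)}$, $z^{(h_i)}$ lie in $O$. Hence the $l_i$ are bounded. Lemma \ref{HH} now gives $z\in O$, a contradiction.
\end{proof}

With this proposition, the arguments of \cite[Section 3]{STT} extend to every $m$.

\begin{lem}\label{bounded}
Let $H\in\mathfrak X$ be generated by $d$ members of a normal commutator-closed set $X$ containing all $\delta_k$-values of $H$. Suppose that $x^m$ is $n$-Engel for every $x\in X$. Then $H_0=\langle x^m:x\in X\rangle$ is nilpotent, and its class and index are $\{d,k,m,n\}$-bounded.
\end{lem}

\begin{proof}
First let $H$ be finite and $H_0=1$. We bound $|H|$ by induction on the length of the series in Proposition \ref{length}. Its lowest nontrivial term $N$ has bounded index by induction, and hence boundedly many generators. If $N$ is a product of nonabelian simple groups of bounded order, this bounds $|N|$. If $N$ is nilpotent, put $N_0=\langle X\cap N\rangle$. Lemma \ref{known}$(c)$ bounds $|H:N_0|$, so $N_0$ has boundedly many generators. Only primes dividing $m$ divide $|N_0|$. Each Sylow subgroup of $N_0$ is a quotient of $N_0$, and has bounded order by Lemma \ref{known}$(b)$.

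In general, the finite quotients of $H/H_0$ now have bounded order. So the finite residual of $H/H_0$ has bounded index, is finitely generated, and has no nontrivial finite quotient. A finitely generated group in $\mathfrak X$ with the last property is trivial. Thus $H_0$ has bounded index and a bounded number $d'$ of generators. It is nilpotent by Lemma \ref{known}$(d)$. By the Burnside Basis Theorem, each of its quotients of prime-power order is generated by $d'$ $n$-Engel elements. These quotients separate the elements of $H_0$, and Lemma \ref{known}$(a)$ bounds their class.
\end{proof}

For the finite basis we also need a first-order test for locally finite normal subgroups built from simple groups.

\begin{lem}\label{simple}
Let $H$ be generated by nonabelian simple subgroups $U_1,\dots,U_d$ of the same finite order $j$. Suppose that any four of them, not necessarily distinct, generate a direct product of nonabelian simple groups of order $j$. Then $H$ is finite.
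\end{lem}

\begin{proof}
The hypothesis passes to quotients once trivial images are discarded. We use induction on $d$, and may assume that $d\geq2$. Let $P$ be a simple direct factor of $\langle U_1,U_2\rangle$. Write $\langle U_1,U_2,U_i\rangle=P_i\times Q_i$, where $P_i$ is the normal closure of $P$ in this group.

Let $\pi$ project $\langle U_1,U_2,U_i,U_l\rangle$ onto one of its simple factors. Each of the four subgroups is mapped trivially or onto that factor. If $\pi(P)=1$, then $\pi(P_i)=1$. Otherwise $P_l$ is mapped onto the factor, and $\pi(Q_l)=1$. Hence $[P_i,Q_l]=1$ for all $i,l$.

So $H$ is a central product of $P^*=\langle P_1,\dots,P_d\rangle$ and $Q^*=\langle Q_1,\dots,Q_d\rangle$. Modulo $Q^*$, each of $U_1,U_2$ is trivial or coincides with $P$. By induction $H/Q^*$ is finite. The perfect group $P^*$ is then centre-by-finite, and finite by Schur's theorem. Letting $P$ vary, we see that $U_1$ lies in a finite normal subgroup of $H$. The quotient is finite by induction.
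\end{proof}

\begin{lem}\label{exist}
Let $G\neq1$ satisfy $\delta_k^m\equiv1$ and have no nontrivial locally nilpotent normal subgroup. If $G^{(k)}$ is locally finite, then $G$ has a finite nonabelian simple subgroup $U$ any four conjugates of which generate a direct product of nonabelian simple groups of order $|U|$.
\end{lem}

\begin{proof}
Let $\mathfrak C_j$ be the locally finite variety generated by the groups of order at most $j$. Starting from a finite subgroup of $G^{(k)}$, take nilpotent residuals and $\mathfrak C_j$-residuals alternately. For a suitable fixed $j$, Proposition \ref{length} shows that we reach $1$ in boundedly many steps. Both operations preserve inclusions. Taking unions over all finite subgroups, we obtain a finite characteristic series of $G^{(k)}\neq1$. Its last nontrivial term is not locally nilpotent, so it belongs to $\mathfrak C_j$.

Now let $j$ be least such that $G$ has a nontrivial normal subgroup $M\in\mathfrak C_j$. Let $\theta$ denote the verbal subgroup operator of the product variety $\mathfrak C_{j-1}\mathfrak C_{j-1}\mathfrak A$, where $\mathfrak A$ is the variety of abelian groups. Then $\theta(M)\neq1$. On the other hand, $\theta$ is trivial on every group of order at most $j$ except the nonabelian simple groups of order $j$.

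A finite subgroup $H\leq M$ is a quotient of a subdirect product of finitely many groups of order at most $j$. A finite subdirect product of nonabelian simple groups is a direct product of some of them. Hence $\theta(H)$ is a direct product of nonabelian simple groups of order $j$. Let $U$ be a simple factor of a nontrivial $\theta(H)$. Any four conjugates of $U$ lie in $\theta(H_1)$ for some finite $H_1\leq M$. Each of them projects trivially or surjectively to each simple factor of $\theta(H_1)$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Let $\mathcal V$ be the class in question. Choose $k,m$ so that $\delta_k$ is a $v$-value and $\delta_k^m$ is a $w$-value. For each $d$, let $c$ and $e$ be the bounds for the class and index in Lemma \ref{bounded}. In the free group of rank $d$, the intersection of the normal subgroups of index at most $e$ has a finite generating set. Form the left-normed commutators of weight $c+1$ in these generators, and substitute disjoint copies of $\delta_k$ for the $d$ variables. Let $\Sigma_d$ be the resulting finite set of laws.

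Let $G$ have $n$-Engel $w$-values. For a subgroup $H$ generated by finitely many $\delta_k$-values of $G$, let $X$ be the set of all $\delta_k$-values of $G$ lying in $H$. If $G\in\mathcal V$, then $H\in\mathfrak X$, and Lemma \ref{bounded} shows that $G$ satisfies every $\Sigma_d$. Conversely, if $G$ satisfies every $\Sigma_d$, then each such $H$ is nilpotent-by-finite and the lemma applies again. It shows that
\begin{equation}\label{structure}
\delta_k^m(G)\text{ is locally nilpotent and }G^{(k)}/\delta_k^m(G)\text{ is locally finite.}
\end{equation}
Hence $G\in\mathfrak X$ and $G\in\mathcal V$. Thus $\mathcal V$ is the variety defined by $[y,_nw]\equiv1$ and all the $\Sigma_d$.

Suppose that finitely many $\Sigma_d$ do not suffice. For each $r$ choose $G_r\notin\mathcal V$ satisfying the Engel law and $\Sigma_1,\dots,\Sigma_r$. Since $G_r\notin\mathfrak X$, we may replace it by a nontrivial quotient with no nontrivial locally nilpotent or locally finite normal subgroup. A nonprincipal ultraproduct $G$ of the $G_r$ is a nontrivial member of $\mathcal V$ without nontrivial strong elements. By Proposition \ref{strong}, it has no nontrivial locally nilpotent normal subgroup. In view of \eqref{structure}, Lemma \ref{exist} provides a simple subgroup $U$ of $G$.

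Up to isomorphism, only finitely many direct products of simple groups of order $|U|$ can be generated by $4|U|$ elements. So the existence of such a subgroup $U$, of a given isomorphism type, is a first-order statement. It therefore holds in some $G_r$. By Lemma \ref{simple}, this $G_r$ has a nontrivial locally finite normal subgroup, a contradiction.
\end{proof}

\section{Proof of Theorem C}

Choose $k$ so that $\delta_k$ is a $v$-value. By the preceding proofs there is $r$ such that, together with the Engel law, the sets $\Lambda_d$ with $d\leq r$ define $\mathcal W$ and the sets $\Sigma_d$ with $d\leq r$ define $\mathcal V$.

\begin{proof}[\bf Proof of Theorem C]
$(i)$ A residually finite group with $n$-Engel $v^m$-values that is generated by finitely many Engel elements is nilpotent (\cite{BSTT}; see \cite[Proposition 2.1]{STT}). So any $r$ $w$-values generate a nilpotent subgroup. By Lemma \ref{known}$(a)$, $G$ satisfies $\Lambda_1,\dots,\Lambda_r$, and $G\in\mathcal W$.

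$(ii)$ Let $H$ be generated by $d\leq r$ $\delta_k$-values of $G$. By Lemma \ref{bounded}, the relations on these generators given by $\Sigma_d$ hold in every finite quotient of $H$. Hence they hold in $H$, and $G\in\mathcal V$. By \eqref{structure} and Lemma \ref{known}$(d)$, $w(G)$ is locally nilpotent and $G^{(k)}w(G)/w(G)$ is locally finite. In a soluble group whose $v$-values have finite order, these values generate a locally finite subgroup \cite[Lemma 3.8]{STT}. Applying this to $G/G^{(k)}w(G)$ completes the proof.
\end{proof}

\section{Concluding remarks}

The proof of Theorem B shows that the variety does not depend on $v$. It consists of all groups in $\mathfrak X$ whose $w$-values are $n$-Engel.

Take $w=v^m$ and add the law $w\equiv1$ to the finite basis. By the last part of the proof of Theorem C we obtain the following statement, whose case $v=x$ is the finite basis theorem of Ren and Yue.
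\medskip

\noindent{\it For every multilinear commutator word $v$ and every $m\geq1$, the groups $G$ that satisfy $v^m\equiv1$ and have $v(G)$ locally finite form a finitely based variety. It contains all residually finite groups satisfying $v^m\equiv1$.}
\medskip

We have not decided whether Theorems A and B hold for every nontrivial word $w$. Admissibility is needed for the bounds from Lemma \ref{known}, and again in Lemma \ref{large}, where the derived series of $\Gamma$ must reach a locally finite subgroup. Our use of ultraproducts also gives no explicit value for the number $r$ in Theorem C.

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, {\it Group laws and free subgroups in topological groups}, Bull. London Math. Soc. {\bf 37} (2005), 525--534.

\bibitem{AF} A. Al-Roqi and P. Flavell, {\it On the Fitting height of a soluble group that is generated by a conjugacy class of $3$-elements}, Bull. London Math. Soc. {\bf 39} (2007), 973--981.

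\bibitem{BSTT} R. Bastos, P. Shumyatsky, A. Tortora and M. Tota, {\it On groups admitting a word whose values are Engel}, Int. J. Algebra Comput. {\bf 23} (2013), 81--89.

\bibitem{CS} Y. Contreras-Rojas and P. Shumyatsky, {\it Nonsoluble length of finite groups with commutators of small order}, {\tt arXiv:1501.02736}.

\bibitem{FH} {\it Fitting height and lengths of laws in finite solvable groups}, preprint, {\tt arXiv:2304.04466}.

\bibitem{HT} A. Hadjievangelou and G. Traustason, {\it Sandwich groups and (strong) left $3$-Engel elements in groups}, {\tt arXiv:2303.16693}.

\bibitem{HH} P. Hall and G. Higman, {\it On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) {\bf 6} (1956), 1--42.

\bibitem{Jo} G.\,A. Jones, {\it Varieties and simple groups}, J. Austral. Math. Soc. {\bf 17} (1974), 163--173.

\bibitem{PY} D. Peng and J. Yang, {\it Finite exponent for periodic profinite groups}, preprint, {\tt arXiv:2612.17142}.

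\bibitem{RY} M. Ren and M. Yue, {\it No group variety is inherently nonfinitely based}, preprint, {\tt arXiv:2612.43719}.

\bibitem{STT} P. Shumyatsky, A. Tortora and M. Tota, {\it On varieties of groups satisfying an Engel type identity}, {\tt arXiv:1503.07370}.

\bibitem{STT2} P. Shumyatsky, A. Tortora and M. Tota, {\it Engel groups with an identity}, {\tt arXiv:1805.12411}.

\bibitem{ze1} E.\,I. Zelmanov, {\it Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. {\bf 36} (1991), 41--60.

\bibitem{ze2} E.\,I. Zelmanov, {\it Solution of the restricted Burnside problem for $2$-groups}, Math. USSR-Sb. {\bf 72} (1992), 543--565.

\bibitem{ze3} E.\,I. Zelmanov, {\it On additional laws in the Burnside problem on periodic groups}, Int. J. Algebra Comput. {\bf 3} (1993), 583--600.

\bibitem{ze4} E.\,I. Zelmanov, {\it Lie algebras and torsion groups with identity}, J. Comb. Algebra {\bf 1} (2017), 289--340.

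\end{thebibliography}
\end{document}
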